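# Sequential allocation with overlapping local bases: removing the $\sqrt d$ cost of misspecification in linear bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bandit problems whose mean reward is within $\varepsilon$, uniformly, of a linear combination of $d$ known features. For general features, misspecification is known to cost about $\varepsilon n\sqrt d$ in regret over $n$ rounds. We show that if each feature vector has a bounded number of nonzero entries, the minimax regret is $n^{o(1)}(\sqrt{dn}+\varepsilon n)$. The supports may overlap in any pattern, and the action sets may be any sequence fixed in advance. The procedure uses linear programming and does not need to know $\varepsilon$. As an application, we determine the minimax regret exponent for interaction, varying coefficient and mixed smoothness models. The main tool is deterministic: every sufficiently long sequence of sparse vectors, of length only slightly above $d$, has a term that is nearly a combination of its predecessors with subpolynomial coefficient norm.

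## 1. Introduction

Expanding the mean reward in a basis is the standard way to handle a bandit problem with many actions. The expansion is rarely exact, and its error can be multiplied by the square root of the number of basis functions [Du et al. (2020), Lattimore, Szepesvári and Weisz (2020)]. We show that local bases, such as additive B-splines and tile codings, escape this loss.

Let $\mathcal X$ be an arbitrary set. At time $t=1,\dots,n$, a nonempty set $\mathcal A_t\subset\mathcal X$ is revealed. We choose $x_t\in\mathcal A_t$ and observe
$$Y_t=f(x_t)+\zeta_t,\qquad\text{where}\quad \sup_{x\in\mathcal X}|f(x)-\phi(x)^{\mathrm T}\theta|\le\varepsilon. \tag{1}$$
Here $\phi:\mathcal X\to[-1,1]^d$ is known, while $f$, $\theta$ and $\varepsilon$ are not. A point may consist of a covariate and a treatment, so (1) includes contextual bandits. The regret is
$$\mathrm{Reg}_n=E\sum_{t=1}^n\Big\{\sup_{x\in\mathcal A_t}f(x)-f(x_t)\Big\}.$$
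A vector is *$k$-sparse* if it has at most $k$ nonzero entries. We assume this of the feature vectors $\phi(x)$, and not of $\theta$. The following elementary bound is the benchmark.

**Proposition 1.** *Let $2\le d\le n$ and $0\le\varepsilon\le1$, and let the errors be independent standard normal. For every procedure there is an instance of (1) with 1-sparse features, $\|\theta\|_\infty\le1$ and $|f|\le1$, for which $\mathrm{Reg}_n\ge(\sqrt{dn}+\varepsilon n)/80$.*

The proof is in Appendix A. For general features and a fixed finite action set, Lattimore, Szepesvári and Weisz (2020) obtained regret $\sqrt{dn}+\varepsilon n\sqrt d$ up to logarithms, and showed that this cannot be improved. Foster et al. (2020) and Takemura et al. (2021) allowed changing action sets and unknown $\varepsilon$, with the same factor $\sqrt d$. This factor matters in nonparametric problems, where $d$ grows as $\varepsilon$ decreases and $\varepsilon\sqrt d$ need not tend to zero. Maran and Szepesvári (2026a) accordingly asked whether bandit algorithms based on linear approximation are fundamentally limited in exploiting a vanishing approximation error.

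Several kinds of structure have been examined. Lattimore, Szepesvári and Weisz (2020) described the amplification in noiseless estimation by a norming constant of the feature matrix, and Maran and Szepesvári (2026b) related it to Lebesgue constants in regression. In a bandit problem, however, observations must concentrate on nearly optimal actions, and we have no control over the geometry of that set. Dong and Yang (2023) removed the factor $\sqrt d$ when $\theta$ is sparse, with a number of queries exponential in the sparsity. When the features fall into small groups with disjoint supports, the problem splits into low-dimensional pieces [Liu, Wang and Singh (2021), Maran et al. (2024)]. That device does not extend to additive or interaction models, because the common refinement of their partitions has as many cells as a full-dimensional grid. We know of no published bound that removes the factor $\sqrt d$ for general overlapping supports.

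To treat this case, we predict at a new point only when its feature vector is nearly a combination of earlier ones with small $\ell_1$ norm. The bias is then small by construction. The difficulty is to show that few points fail this test, in whatever order they arrive. We prove this by refining the supports into clusters on which local averaging mixes quickly, and by running a recursive backfitting scheme that uses only past observations.

Section 2 gives the procedure and the two main theorems. Section 3 applies them to nonparametric models, and Section 4 discusses what remains open. All proofs are in the Appendices.

## 2. Spanning lists and elimination procedure

### 2.1. Notation

We say that $v\in\mathbb R^d$ is *$(K,R)$-spanned* by a list $v_1,\dots,v_m$ if there is $c\in\mathbb R^m$ with
$$\|c\|_1\le K,\qquad \Big\|v-\sum_s c_sv_s\Big\|_1\le 1/R. \tag{2}$$
Deciding whether (2) holds, and finding $c$, is a linear program.

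Fix $a\in(0,1]$ and an integer $b\ge0$, and let $2\le n$ and $d\le n$. Put
$$R=n^{b+1},\quad K=n^{a/4},\quad \Lambda=\log\{2n^3(3dR)^k\},\quad m_\ell=\lceil 2K^24^\ell\Lambda\rceil .$$
Let $\ell_*$ be the least $\ell\ge1$ with $4^\ell\ge n/d$.

We round each coordinate of $\phi$ toward zero to a multiple of $1/R$, and continue to write $\phi$ for the result. There are at most $(3dR)^k$ rounded $k$-sparse vectors. Let $\mathcal A_{t,1}\subset\mathcal A_t$ contain one point for each rounded vector that occurs in $\mathcal A_t$.

### 2.2. Allocation procedure via elimination

At each level $\ell\le\ell_*$ we keep $m_\ell$ lists of observations, initially empty. In round $t$ we perform the following steps for $\ell=1,2,\dots,\ell_*$. All ties and choices of coefficients are settled by fixed rules that ignore the responses.

*Step* 1. Suppose that, for some $x\in\mathcal A_{t,\ell}$, the vector $\phi(x)$ is not $(K,R)$-spanned by the feature vectors in some list of level $\ell$. Then choose $x_t=x$, append the observation to that list only, and end the round.

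*Step* 2. Otherwise, for each $x\in\mathcal A_{t,\ell}$ and each list $j$ of level $\ell$, take coefficients $c^j(x)$ as in (2), and set
$$\widehat f_{t,\ell}(x)=\frac1{m_\ell}\sum_{j=1}^{m_\ell}\ \sum_{s\in\text{list }j}c^j_s(x)Y_s .$$

*Step* 3. Let $\mathcal A_{t,\ell+1}$ consist of the points of $\mathcal A_{t,\ell}$ at which $\widehat f_{t,\ell}$ is within $2^{1-\ell}$ of its maximum.

If the round passes all levels, choose any point of $\mathcal A_{t,\ell_*+1}$. For finite action sets, the running time is polynomial in $n$ and $\max_t|\mathcal A_t|$. The arrangement in levels is due to Auer (2002), and was used under misspecification by Takemura et al. (2021).

### 2.3. Asymptotic properties of the procedure

We use the following conditions.

(A1) The sets $\mathcal A_t$ are fixed in advance, although unknown to the procedure, and $|f|\le1$. The errors are independent and identically distributed, with $Ee^{u\zeta_t}\le e^{u^2/2}$ for all real $u$.

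(A2) Every $\phi(x)$ is $k$-sparse.

(A3) Model (1) holds with $\|\theta\|_\infty\le n^b$.

Theorem 1 bounds the length of a list, and Theorem 2 bounds the regret.

**Theorem 1.** *For every $k\ge1$ and $a\in(0,1]$ there is $R_0$ with the following property. If $R\ge\max(d,R_0)$, then every sequence of at least $dR^a$ vectors in $[-1,1]^d$, each of them $k$-sparse, has a term that is $(R^a,R)$-spanned by the terms preceding it.*

Theorem 1 is a bound of the eluder type [Russo and Van Roy (2013)]. When $R$ is a fixed power of $d$, it gives lists of length $d^{1+o(1)}$ and coefficient norm $d^{o(1)}$. Without sparsity, the attainable coefficient norm is $\sqrt d$ up to logarithms; see Lattimore, Szepesvári and Weisz (2020), Woodruff and Yasuda (2022) and Bhaskara, Mahabadi and Vakilian (2023). The restriction to predecessors is essential for our purpose, since future action sets are unknown.

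For differences of two coordinate vectors, the theorem follows from the greedy graph spanner of Althöfer et al. (1993). That case also shows that some overhead is needed. For each $g$ there are graphs of girth at least $g$ on $d$ vertices with $d^{1+\Omega(1/g)}$ edges [Erdős (1959)]. Delete an edge, and test (2) against the distance from one of its endpoints, truncated at $g-1$. This shows that the edge is spanned by the others only if $K/(g-1)+1/R\ge1$.

**Theorem 2.** *Assume (A1)–(A3). Then the procedure of Section 2.2 satisfies*
$$\mathrm{Reg}_n\le Cn^{a}\big(\sqrt{dn}+\varepsilon n\big),$$
*where $C$ depends only on $k$, $a$ and $b$.*

Since $a$ is arbitrary, Theorem 2 and Proposition 1 determine the minimax regret up to a factor $n^{o(1)}$ for each fixed $k$. No condition is placed on eigenvalues, on the overlap of the supports, or on the size or shape of the action sets. For $d>n$, the bound holds trivially for any procedure.

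## 3. Application

In regression, a sum of low-dimensional smooth functions can be estimated as fast as its hardest component [Stone (1985, 1994)]. Cai and Pu (2022) established the bandit counterpart for univariate additive components on a cube. Rolland et al. (2018) considered overlapping groups of variables in a Gaussian process model. For a single Hölder function, see Liu, Wang and Singh (2021) and Paquier et al. (2026). We obtain Stone's principle for overlapping components of any smoothness, on arbitrary action sets.

Let $\mathcal H_r(\beta,M)$ be the Hölder ball on $[0,1]^r$. Its members have all derivatives of order less than $\beta$ bounded by $M$, and those of order $\lceil\beta\rceil-1$ are Hölder with exponent $\beta-\lceil\beta\rceil+1$ and constant $M$. We consider two classes.

(a) The functions
$$f(x)=\sum_{j=1}^Jw_j(x)\,g_j\{\psi_j(x)\},\qquad g_j\in\mathcal H_{r_j}(\beta_j,1/J),$$
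where $w_j:\mathcal X\to[-1,1]$ and $\psi_j:\mathcal X\to[0,1]^{r_j}$ are arbitrary known maps. Here we put $\kappa=\max_jr_j/\beta_j$.

(b) The functions on $\mathcal X=[0,1]^p$ whose mixed derivatives $\partial^\nu f$, $\max_i\nu_i\le\beta$, are continuous and bounded by 1, for a positive integer $\beta$. Here we put $\kappa=1/\beta$.

**Theorem 3.** *Assume (A1), and let $a>0$. For either class, the procedure with suitable piecewise polynomial features and tuning satisfies*
$$\mathrm{Reg}_n\le Cn^{(\kappa+1)/(\kappa+2)+a},$$
*where $C$ does not depend on $f$, $w_j$, $\psi_j$ or the action sets.*

*Conversely, let $\mathcal A_t=[0,1]^p$ and let the errors be standard normal. In case (a), let $w_j\equiv1$ and let the $\psi_j$ be coordinate projections. Then there is $c>0$ such that every procedure has regret at least $cn^{(\kappa+1)/(\kappa+2)}$ for some $f$ in the class.*

For comparison, these classes need about $d=\varepsilon^{-\kappa}$ features to reach accuracy $\varepsilon$. The general bound $\sqrt{dn}+\varepsilon n\sqrt d$ then gives $n^{1/2+\kappa/4}$. This is worse for every $\kappa>0$, and is trivial for $\kappa\ge2$. For pairwise interactions of smoothness three, it gives the exponent $2/3$, whereas the minimax exponent is $5/8$ for any fixed number of variables.

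## 4. Conclusion and discussions

Bounded overlap of the basis functions is enough to remove the polynomial amplification of approximation error in linear bandits. Series methods with local bases therefore attain the minimax regret exponents for the classes in Section 3.

The results have limitations. The factor $n^a$ can be made subpolynomial, but we do not know whether it can be made polylogarithmic. Our proof gives no explicit value of $R_0$ or $C$, although the procedure needs neither, and the sparsity $k$ is held fixed. Theorem 1 holds for every sequence, but the noise analysis in Theorem 2 requires action sets that do not react to past responses. Reactive action sets, and hence reinforcement learning, need further work.

## Appendix A: Proof of Proposition 1

With the $d$ coordinate vectors as features, (1) contains the Gaussian $d$-armed bandit with means in $[0,1]$. Its minimax regret is at least $\sqrt{(d-1)n}/27\ge\sqrt{dn}/40$ [Lattimore and Szepesvári (2020), Theorem 15.2].

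Next take $4n$ actions with $\phi=0$. Let $f$ equal $\varepsilon$ at one uniformly chosen action and zero elsewhere. Until that action is played, the procedure behaves as it does under $f=0$. It therefore plays that action with probability at most $1/4$, and its regret is at least $3\varepsilon n/4$. The larger of the two bounds gives the result. ∎

## Appendix B: Proof of Theorem 1

Fix $k$ and $\alpha\in(0,1]$. Let $\Omega=\{1,\dots,N\}$, and let $\pi_1^0,\dots,\pi_k^0$ be partitions of $\Omega$, each with at most $N^{1-\alpha}$ cells. The letters $S,S',U$ denote nonempty subsets of $\{1,\dots,k\}$. The cell of a partition $\pi$ containing $x$ is $\pi(x)$. The *density* of a set $F$ in a cell $c$ is $|F\cap c|/|c|$.

### B.1. A regular system of partitions

Put $\omega=\alpha2^{-k-3}$ and $\rho=\omega/k$.

**Lemma 1.** *For large $N$ there are partitions $\pi_S$ of $\Omega$ with the following properties.*

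*(i) The partition $\pi_i:=\pi_{\{i\}}$ refines $\pi_i^0$, and $\pi_S$ refines $\pi_U$ whenever $S\subset U$.*

*(ii) At least $N/2$ points $x$ satisfy $\min_i|\pi_i(x)|\ge N^{\alpha/4}$.*

*(iii) Let $S\cup S'=U$, let $\Gamma\in\pi_U$, and let $\mu$ be the uniform probability on $\Gamma$. If $A,B\subset\Gamma$ are unions of cells of $\pi_S$ and $\pi_{S'}$, respectively, then*
$$\mu(A\cap B)\le(ek)^2\max\{\mu(A),\mu(B)\}^{1+\rho}.$$

*Proof.* Let $h(\pi)=\sum_x\log|\pi(x)|$. Among the systems satisfying (i), choose one that maximizes
$$\sum_{i=1}^kh(\pi_i)-\omega\sum_Sh(\pi_S).$$
Compare it with the system that has $\pi_i=\pi_i^0$ and $\pi_S=\{\Omega\}$ for $|S|\ge2$. This gives
$$\sum_x\sum_i\log\frac{|\pi_i^0(x)|}{|\pi_i(x)|}\le\frac\alpha8N\log N .$$
All terms are nonnegative, so the inner sum is at most $(\alpha/2)\log N$ for at least $3N/4$ points. At most $kN^{1-\alpha/4}$ points lie in an original cell of size less than $N^{3\alpha/4}$. This proves (ii).

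Next let $\emptyset\ne F\subset\Gamma\in\pi_U$. Refining every $\pi_S$ with $S\subset U$ by $\{F,\Omega\setminus F\}$ preserves (i). If $F$ has density $u>0$ in a cell $c$, splitting that cell lowers $h$ by
$$|c|\{-u\log u-(1-u)\log(1-u)\}.$$
This amount lies between $|F\cap c|\log(1/u)$ and $|F\cap c|\log(e/u)$. Let $\tau$ be the least positive density of $F$ in a cell of any $\pi_i$, $i\in U$. Maximality gives $k|F|\log(e/\tau)\ge\omega|F|\log\{1/\mu(F)\}$. Hence there are $i\in U$ and $c\in\pi_i$ with
$$0<|F\cap c|\le e\,\mu(F)^\rho\,|c|. \tag{3}$$

To prove (iii), let $\sigma=\mu(A\cap B)>0$. Start from $F=A\cap B$, and repeatedly remove a set $F\cap c$ given by (3), until nothing remains. Each pair $(i,c)$ is used at most once. Each cell used meets $A\cap B$, so it lies in $A$ if $i\in S$, and in $B$ if $i\in S'$. Therefore $\sigma\le ek\sigma^\rho\max\{\mu(A),\mu(B)\}$. Since $1+\rho\le(1-\rho)^{-1}\le2$, (iii) follows. ∎

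### B.2. Mixing

Fix the system of Lemma 1, and let $E_S$ be the $N\times N$ matrix that averages over the cells of $\pi_S$. A *$U$-word* is a nonempty product, of any length, of matrices $E_S$ with $S\subset U$. It *contains* $i$ if $i\in S$ for one of its factors, and it is *complete* if it contains every $i\in U$.

Every $U$-word is doubly stochastic and block diagonal for $\pi_U$. The transpose of a complete word is complete.

**Lemma 2.** *For each $\xi>0$ there are $L$ and $C$, depending only on $k,\alpha,\xi$, such that every product of $L$ complete $U$-words is entrywise at most $CN^\xi E_U$.*

*Proof.* Fix $\Gamma\in\pi_U$, and take inner products and norms with respect to its uniform probability $\mu$. We first show, by induction on $|U|$, that there are $C\ge1$ and $\gamma\in(0,1]$, depending only on $k,\alpha,|U|$, such that
$$\langle1_F,W1_F\rangle\le C\mu(F)^{1+\gamma} \tag{4}$$
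for all $F\subset\Gamma$ and all complete $U$-words $W$.

Write $W=W_1E_SW_2$, where $E_S$ is the first factor at which the union of the index sets becomes $U$. If $W_1$ is empty, then $S=U$ and $W=E_U$, so the left side of (4) is $\mu(F)^2$. This covers $|U|=1$. Otherwise $W_1$ is a complete $U_1$-word, with $U_1\subsetneq U$ and $U_1\cup S=U$. Let $C_1,\gamma_1$ be its constants in (4).

Let $\sigma=\mu(F)>0$ and $g=E_SW_21_F$. Then $0\le g\le1$, the mean of $g$ is $\sigma$, and $g$ is constant on the cells of $\pi_S$. Put
$$t=\sigma^{\rho/6},\qquad s=t^{\gamma_1/2},\qquad B=\{g>s\}.$$
Let $A$ be the union of the cells of $\pi_{U_1}$ in which $F\cup B$ has density greater than $t$. Then $\mu(F\cup B)\le2\sigma/s$, and both $\mu(A)$ and $\mu(B)$ are at most $2\sigma/(st)$.

We use $g\le s+1_B$, the induction hypothesis in each cell outside $A$, and Lemma 1(iii). They give
$$\begin{aligned}
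\langle1_F,W1_F\rangle&\le s\sigma+\mu(A\cap B)+C_1t^{\gamma_1}\mu(F\cup B)\\
&\le s\sigma+(ek)^2\{2\sigma/(st)\}^{1+\rho}+2C_1s\sigma .
\end{aligned}$$
Since $(st)^{1+\rho}\ge\sigma^{\rho/2}$, (4) holds with $\gamma=\rho\gamma_1/12$. Taking the worst constants over $U_1$ completes the induction.

Now let $F,F'\subset\Gamma$ have measures $\sigma,\sigma'$. The quantity $\langle1_F,W1_{F'}\rangle$ is at most $\min(\sigma,\sigma')$. By (4) applied to $F\cup F'$, it is also at most $4C\max(\sigma,\sigma')^{1+\gamma}$. A weighted geometric mean gives
$$\langle1_F,W1_{F'}\rangle\le4C(\sigma\sigma')^\nu,\qquad \nu=\frac{1+\gamma}{2+\gamma}>\frac12 .$$
Choose $r\in(1/\nu,2)$. For $g\ge0$, Markov's inequality gives
$$\int_0^\infty\mu(g>u)^\nu\,du\le\frac{r\nu}{r\nu-1}\|g\|_r .$$
Integrating over level sets and using duality, we obtain $\|Wg\|_{\lambda r}\le C'\|g\|_r$, where $\lambda=1/(r-1)>1$ and $C'\ge1$. For $q\ge2$, Jensen's inequality gives $|Wg|^{q/r}\le W|g|^{q/r}$. Hence $\|Wg\|_{\lambda q}\le C'\|g\|_q$.

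Since $\|g\|_\infty\le N^{1/q}\|g\|_q$, a product of $j$ complete words has norm at most $(C')^jN^{1/(2\lambda^j)}$ from $L_2$ to $L_\infty$. By transposition, the same bound holds from $L_1$ to $L_2$. A product of $2j$ complete words therefore has entries at most $(C')^{2j}N^{\lambda^{-j}}/|\Gamma|$ on $\Gamma$. Take $j$ with $\lambda^{-j}\le\xi$. ∎

### B.3. A triangular reproducing formula

We now consider a sequence of such systems with $N\to\infty$, and all objects depend on $N$. Matrices have rows indexed by $\Omega$, and $X(x)$ is row $x$ of $X$. The norm $\|X\|=\max_x\|X(x)\|_1$ is submultiplicative. We write $I_G$ for the diagonal matrix with diagonal $1_G$, and use four definitions.

- A set $G\subset\Omega$ is *large* if $|\Omega\setminus G|=o(N)$.
- We write $X\approx X'$ if $\|X-X'\|=O(N^{-j})$ for every fixed $j$.
- A matrix $X$ is *$S$-simple* if $\|X\|\le N^{O(1)}$ and $\max_{c\in\pi_S}\operatorname{rank}(I_cX)\le N^{o(1)}$.
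- An $N\times N$ matrix $D$ is *$U$-admissible* if it is lower triangular and $|D|\le N^{o(1)}W$ entrywise, for a convex combination $W$ of $U$-words.

Both matrix properties are preserved by sums of a fixed number of terms and by left multiplication by $I_G$. Simplicity is preserved by right multiplication by any matrix of norm $N^{O(1)}$. Admissibility is preserved by products and by right multiplication by $I_G$. A $U$-admissible matrix has norm at most $N^{o(1)}$ and is block diagonal for $\pi_U$.

The first part of the next proof is a bound on online $\ell_1$ sensitivities, in the spirit of Braverman et al. (2020).

**Lemma 3.** *If $X$ is $S$-simple, there are a large set $G$ and a lower triangular $S$-simple matrix $P$ with $|P|\le N^{o(1)}E_S$ and $PX\approx I_GX$.*

*Proof.* Let $Z$ be an origin-symmetric convex body, with gauge $\|\cdot\|_Z$, and let $z\ne0$. Every chord of $Z$ parallel to $z$ has length at most $2\|z\|_2/\|z\|_Z$. Adding the segment $[-z,z]$ lengthens each such chord by $2\|z\|_2$. Thus
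$$\operatorname{vol}(Z+[-z,z])\ge(1+\|z\|_Z)\operatorname{vol}Z. \tag{5}$$

Let $1\le q\le N^{o(1)}$ bound the ranks of $X$ on the cells, and put
$$\delta=N^{-\log N},\qquad m=\lceil q\log_2(2+N\|X\|/\delta)\rceil\le N^{o(1)}.$$
We construct $P$ on each cell $c\in\pi_S$ separately. If $|c|\le m\log N$, take the identity on $c$. If $X$ vanishes on $c$, take zero. In either case put all of $c$ in $G$.

Otherwise work in the span of the rows in $c$, and let $Z_0$ be its $\ell_1$ ball of radius $\delta$. Adding to $Z_0$ any collection of the segments $[-X(y),X(y)]$, $y\in c$, multiplies its volume by at most $2^m$. Put $\tau=m\log N/|c|<1$, and call $x\in c$ *good* if
$$X(x)\in\tau\Big(Z_0+\sum_{y\in c,\ y<x}[-X(y),X(y)]\Big). \tag{6}$$
By (5), at most $m/\log_2(1+\tau)\le m/\tau=|c|/\log N$ points of $c$ are not good. Put the good points in $G$.

Scan the good points in increasing order. Call $x$ a *pivot* if $X(x)$ lies outside the sum of $Z_0$ and the segments of the earlier pivots. By (5), there are at most $m$ pivots. Every good row $X(x)$ is within $\delta$ of a combination of pivot rows $X(y)$, $y\le x$, with coefficients in $[-1,1]$.

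For each pivot, fix one representation (6) and substitute it into these combinations. This defines the good rows of $P$, and we set the other rows to zero. On $c$, the resulting matrix is lower triangular and has rank at most $m$. Its entries are at most $m\tau=m^2\log N/|c|$ in absolute value. It reproduces each good row of $X$ with error at most $(m+1)\delta$. ∎

The next proposition extends Lemma 3 to sums. Its proof repeatedly refits partial residuals, as in backfitting [Buja, Hastie and Tibshirani (1989)]. Solving subsystems first, so that the remaining kernel involves every index, resembles the treatment of many-body equations by Yakubovsky (1967). That expansion of small sets limits the number of large eigenvalues is an idea of Arora, Barak and Steurer (2015).

**Proposition 2.** *Let $X=\sum_{S\subset U}X_S$, where each $X_S$ is $S$-simple. Then there are a large set $G$ and $U$-admissible, $S$-simple matrices $D_S$, $S\subset U$, such that*
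$$I_GX\approx\sum_{S\subset U}D_SX .$$

*Proof.* We use induction on $|U|$. The case $|U|=1$ is Lemma 3. Let $|U|\ge2$, and let $\mathcal S$ be the family of nonempty proper subsets of $U$. A *splitting* of a matrix $V$ is a block column $\mathbf V=(V_S)_{S\in\mathcal S}$ of $S$-simple matrices with $\sum_SV_S\approx V$.

*Step* 1: *one move.* Take a splitting $\mathbf V$ of $V$ and an index $i\in U$. For each $S\in\mathcal S$ containing $i$, apply Lemma 3 to $V_S$ to obtain $P_S$. Let $F$ be the intersection of the resulting large sets. Then
$$V^-:=\sum_{S\not\ni i}I_FV_S\approx I_F\Big(V-\sum_{S'\ni i}P_{S'}V_{S'}\Big).$$
Apply the induction hypothesis for $U\setminus\{i\}$ to $V^-$. It gives a large set $F'$ and admissible $S$-simple matrices $Q_S$ with $I_{F'}V^-\approx\sum_{S\not\ni i}Q_SV^-$. Put $G=F\cap F'$ and
$$V'_S=\begin{cases}I_GP_SV_S,& i\in S,\\[2pt] I_GQ_SI_F\big(V-\sum_{S'\ni i}P_{S'}V_{S'}\big),& i\notin S.\end{cases}$$
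Then $\mathbf V'$ is a splitting of $I_GV$, and it has the form
$$V'_S=A_SV+\sum_{S'}H_{SS'}V_{S'} . \tag{7}$$
The matrices $A_S$ and $H_{SS'}$ are $U$-admissible and $S$-simple. Every nonzero $H_{SS'}$ has a factor $P_{S'}$ with $i\in S'$. It is therefore dominated by $N^{o(1)}$ times a convex combination of words that contain $i$.

*Step* 2: *many moves.* Start from the splitting $\mathbf X=(X_S)_{S\in\mathcal S}$ of $X-X_U$. By (7), any fixed number of moves produces a large set $G$ and a splitting of $I_G(X-X_U)$ with terms
$$B_S(X-X_U)+(\mathbf H\mathbf X)_S .$$
Here the $B_S$ are $U$-admissible and $S$-simple, and $\mathbf H$ is the product of the block matrices $(H_{SS'})$ of the moves. With $B=\sum_{S\in\mathcal S}B_S$, we obtain
$$(I_G-B)X\approx(I_G-B)X_U+\sum_{S\in\mathcal S}(\mathbf H\mathbf X)_S . \tag{8}$$

Fix a positive integer $j$, put $\xi=1/j$, and take $L$ from Lemma 2. A *sweep* consists of one move for each $i\in U$. Perform $j^2L$ sweeps, and write $\mathbf H=\mathbf H_{j^2}\cdots\mathbf H_1$, where each factor accounts for $L$ sweeps. A sweep contributes a complete word. Hence, by Lemma 2, every block of every factor is entrywise at most $N^{\xi+o(1)}E_U$ in absolute value.

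Restrict all blocks to a cell $\Gamma\in\pi_U$. For large $N$, uniformly in $\Gamma$, each factor has Frobenius norm at most $N^{2\xi}$. By the singular value decomposition, it is the sum of a matrix of rank at most $N^{6\xi}$ and a remainder of spectral norm at most $N^{-\xi}$. By telescoping, $\mathbf H$ differs from the product of these remainders by a matrix of rank at most $j^2N^{6\xi}$. That product has spectral norm at most $N^{-j}$, so its rows have $\ell_1$ norm at most $(2^kN)^{1/2}N^{-j}$.

The first term on the right of (8) has rank at most $N^{o(1)}$ on $\Gamma$, because $I_G-B$ is block diagonal. Consequently, for large $N$, there is a matrix $Y$ with
$$\max_{\Gamma\in\pi_U}\operatorname{rank}(I_\Gamma Y)\le N^{7/j},\qquad\|(I_G-B)X-Y\|\le N^{c_0-j}. \tag{9}$$
The constant $c_0$ depends on the polynomial bound for the $\|X_S\|$, but not on $j$.

For each $j$, choose $N_j$ such that, for $N\ge N_j$, (9) holds, $|\Omega\setminus G|\le N/j$, and the cell ranks and domination factors of the $B_S$ are at most $N^{1/j}$. For a given $N$, use the largest $j\le N$ with $N_j\le N$. This $j$ tends to infinity. Since words may have any length, we obtain a large set $G$, matrices $B_S$ that are $U$-admissible and $S$-simple, and a $U$-simple matrix $Y$ with $(I_G-B)X\approx Y$.

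*Step* 3: *the remaining term.* Apply Lemma 3 to $Y$, with the partition $\pi_U$, to obtain $P$ and $G'$. Then
$$I_{G'}(I_G-B)X\approx I_{G'}Y\approx PY\approx P(I_G-B)X .$$
The proposition holds with the large set $G\cap G'$, with $D_S=I_{G'}B_S$ for $S\in\mathcal S$, and with $D_U=P(I_G-B)$. ∎

### B.4. Completion of the proof

Suppose that Theorem 1 fails for some $k$ and $a$. Then there are counterexamples with $R\to\infty$ and $d\le R$. Keep the first $N=\lceil dR^a\rceil$ terms of each, and pass to a subsequence along which $N$ increases. Since $R^a\le N\le R^3$, we have $d\le N^{1-\alpha}$ with $\alpha=a/3$.

Let $X$ have these terms as its rows, in order. Let $X_{\{i\}}$ retain only the $i$th nonzero entry of each row, if there is one. Let $\pi_i^0$ group the rows by the position of that entry, assigning position 1 to rows without one. Then $\pi_i^0$ has at most $d$ cells, and $X_{\{i\}}$ has rank at most one on each.

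Apply Lemma 1, and then Proposition 2 with $U=\{1,\dots,k\}$ and $X_S=0$ for $|S|\ge2$. We obtain a large set $G$ and an admissible matrix $D$ with $I_GX\approx DX$.

For large $N$, some $x\in G$ satisfies the bound in Lemma 1(ii). Every word is some $E_S$ times a doubly stochastic matrix. Its entries in row $x$ are therefore at most $1/|\pi_S(x)|\le N^{-\alpha/4}$. Thus $|D(x,x)|\le N^{o(1)-\alpha/4}\le1/2$. Since $D$ is lower triangular,
$$\Big\|X(x)-\sum_{y<x}\frac{D(x,y)}{1-D(x,x)}X(y)\Big\|_1\le N^{-1/a}\le\frac1R$$
for large $N$. The coefficients have $\ell_1$ norm at most $2\|D\|\le N^{o(1)}\le R^a$. So term $x$ is $(R^a,R)$-spanned by its predecessors, a contradiction. ∎

## Appendix C: Proof of Theorem 2

Since $\mathrm{Reg}_n\le2n$, we may take $n$ large. After rounding, (1) holds with $\varepsilon'=\varepsilon+k/n$. Passing from $\mathcal A_t$ to $\mathcal A_{t,1}$ lowers the best reward by at most $2\varepsilon'$.

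*Length of the lists.* No feature vector in a list is $(K,R)$-spanned by its predecessors. Theorem 1, with exponent $a/(4b+4)$, shows that each list has fewer than $dK$ entries. Hence at most $m_\ell dK$ rounds end in Step 1 at level $\ell$.

*Bias.* For coefficients satisfying (2) with $v=\phi(x)$,
$$\Big|\sum_sc_sf(x_s)-f(x)\Big|\le(K+1)\varepsilon'+\|\theta\|_\infty/R\le3K\varepsilon'=:\eta .$$

*Noise.* The errors are independent and identically distributed, so we may generate them in advance in independent stacks. We use one stack for each level, and one for the rounds that pass all levels.

Given the sets that reach level $\ell$, Step 1 fills the lists of that level without using responses. By (A1) and induction on $\ell$, the sets $\mathcal A_{t,\ell}$, the points in the lists of level $\ell$, and the coefficients in Step 2 are functions of the stacks below level $\ell$. Conditionally on those stacks, the noise in $\widehat f_{t,\ell}(x)$ is a fixed linear combination of independent errors. Its squared weights sum to at most $K^2/m_\ell$. It therefore exceeds $2^{-\ell}$ in absolute value with probability at most $2e^{-\Lambda}$.

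A union bound over at most $n^2(3dR)^k$ triples $(t,\ell,x)$ shows that, with probability at least $1-1/n$, all computed estimates satisfy
$$|\widehat f_{t,\ell}(x)-f(x)|\le2^{-\ell}+\eta . \tag{10}$$

*Elimination.* Assume (10), and let $f^*_{t,\ell}$ be the maximum of $f$ on $\mathcal A_{t,\ell}$. If Step 3 removes a maximizer of $f$, then the maximizer of $\widehat f_{t,\ell}$, which is retained, has reward at least $f^*_{t,\ell}-2\eta$. Thus $f^*_{t,\ell+1}\ge f^*_{t,\ell}-2\eta$. Moreover, every retained point has reward at least $f^*_{t,\ell}-4\cdot2^{-\ell}-2\eta$. It follows that
$$f^*_{t,1}-f(x)\le8\cdot2^{-\ell}+2\ell_*\eta\qquad(x\in\mathcal A_{t,\ell},\ \ell\le\ell_*+1),$$
where the case $\ell=1$ uses $|f|\le1$.

Summing over rounds, we find
$$\mathrm{Reg}_n\le8dK\sum_{\ell\le\ell_*}m_\ell2^{-\ell}+4n2^{-\ell_*}+2n\ell_*\eta+2n\varepsilon'+2 .$$
We have $m_\ell\le3K^24^\ell\Lambda$ and $\sqrt{n/d}\le2^{\ell_*}\le2\sqrt{n/d}$. Therefore
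$$\mathrm{Reg}_n\le C\big\{K^3\Lambda\sqrt{dn}+K\ell_*(\varepsilon n+k)\big\}.$$
Since $K=n^{a/4}$, and both $\Lambda$ and $\ell_*$ are $O(\log n)$, the theorem follows. ∎

## Appendix D: Proof of Theorem 3

*Upper bound for class* (a). Let $\delta=n^{-1/(\kappa+2)}$. For each $j$, divide $[0,1]^{r_j}$ into $\lceil\delta^{-1/\beta_j}\rceil^{r_j}$ equal cubes $Q$, with centers $z_Q$. Use the features
$$w_j(x)\,1\{\psi_j(x)\in Q\}\,\{\psi_j(x)-z_Q\}^\nu,\qquad|\nu|<\beta_j .$$
The number of features that are nonzero at a point is bounded independently of $n$, and $d\le C\delta^{-\kappa}$. By Taylor's theorem, (1) holds with $\|\theta\|_\infty\le1$ and $\varepsilon\le C\delta$. Both $\sqrt{dn}$ and $\varepsilon n$ are $O(n^{(\kappa+1)/(\kappa+2)})$, so Theorem 2 gives the bound.

*Upper bound for class* (b). We use the expansion of Smolyak (1963). Let $T_l$ be piecewise polynomial interpolation of degree $\beta-1$ on the dyadic intervals of length $2^{-l}$, with the same relative interior nodes in each interval. Put $\Delta_0=T_0$ and $\Delta_l=T_l-T_{l-1}$. Then
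$$\|\Delta_0g\|_\infty\le C\|g\|_\infty,\qquad\|\Delta_lg\|_\infty\le C2^{-\beta l}\|g^{(\beta)}\|_\infty\quad(l\ge1).$$
Applying these bounds in one variable at a time gives $f=\sum_{\mathbf l}f_{\mathbf l}$, where
$$f_{\mathbf l}=(\Delta_{l_1}\otimes\cdots\otimes\Delta_{l_p})f,\qquad\|f_{\mathbf l}\|_\infty\le C2^{-\beta(l_1+\dots+l_p)} .$$
Keeping the terms with $\sum_il_i\le L$ leaves an error $\varepsilon\le CL^{p-1}2^{-\beta L}$.

To make the sparsity bounded, fix a positive integer $q$ and round each $l_i$ up to a multiple of $\lceil L/q\rceil$. There are at most $(q+1)^p$ rounded vectors. Each defines a grid with at most $2^{L+p\lceil L/q\rceil}$ boxes. On each box, the sum of the corresponding $f_{\mathbf l}$ is a uniformly bounded polynomial of degree less than $\beta$ in each variable.

Use as features the monomials rescaled and restricted to these boxes. Then $k\le(q+1)^p\beta^p$, $\|\theta\|_\infty\le C$ and $d\le C_q2^{L(1+p/q)}$. Choose $2^L\asymp n^{1/(2\beta+1)}$. Theorem 2, with $b=1$, a sufficiently small exponent and $q$ sufficiently large, gives the bound.

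*Lower bound.* We use the standard argument with disjoint bumps. Let $m=\lceil n^{\kappa/(\kappa+2)}\rceil+3$. For a sufficiently small $c\le1/2$, the class contains $m$ nonnegative functions $f_1,\dots,f_m$ with disjoint supports and maximum $h=cm^{-1/\kappa}$. They are rescaled copies of a smooth bump, in the variables of a component attaining $\kappa$ in case (a), and in one variable in case (b).

Let $N_i$ count the visits to the support of $f_i$. Let $P_i$ be the law of the observations under $f_i$, and $P_0$ the law under $f=0$. Some $i$ has $E_0N_i\le n/m$. For this $i$,
$$\mathrm{KL}(P_0,P_i)\le h^2n/(2m)\le c^2/2 .$$
Pinsker's inequality gives $E_iN_i\le n/4+cn/2\le n/2$. The regret under $f_i$ is therefore at least $hn/2$, which has order $n^{(\kappa+1)/(\kappa+2)}$. ∎
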